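\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Over-Delegation under Misperceived Generative-AI Alignment:\\A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent He, Shorrer, and Xia study users who overestimate how well generative
artificial intelligence (GenAI) matches either human preferences or their own. They
show that such users delegate too often, can be harmed by a better-aligned model,
and can be better off with more unusual preferences. We derive all of these results
from one short argument. In the settings they analyze, each bias multiplies the
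GenAI's error by a constant in the user's mind. A single cutoff rule then describes
behavior under both biases, and a single formula for the value of access to GenAI
gives every welfare conclusion.
\end{abstract}

\section{Introduction}

Someone who hands a decision to generative artificial intelligence (GenAI) saves the
effort of thinking it through, but must accept an action that may not suit them.
Whether the trade is made wisely depends on what the user expects the GenAI to do.
\citet{HSX}, henceforth HSX, document two errors in these expectations. People expect
GenAI to choose like the average human (\emph{anthropomorphic projection}), and they
expect it to choose like themselves (\emph{self-projection}).

HSX work out the consequences in a model of delegation. Their theoretical result
comes in five parts: a criterion for delegation (their Proposition 1),
over-delegation under each bias (Propositions 2 and 3), harm from improved alignment
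(Example 1), and non-monotone welfare under self-projection (Proposition 4). This
paper proves all five, starting from the primitives of the model and keeping their
numbering. It does not concern their experiment.

The proof rests on two observations. First, the two biases pose the same problem. In
each, delegation has a true loss $x^2$ and a perceived loss $(kx)^2$, for some
$k\le1$. Second, if $m$ is the loss from deciding alone, then access to GenAI is
worth
\[
\E\bigl[(m-x^2)\,\mathbf 1\{m\ge (kx)^2\}\bigr],
\]
and the welfare results can be read from the integrand.

The original proofs are already elementary, and what we gain is economy. HSX analyze
the two biases separately, and split the first analysis according to the size of the
GenAI's bias. They prove monotonicity of welfare by having one type imitate another's
strategy, option by option. They obtain the jump in welfare from an approximation
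near the threshold type together with continuity of the correctly specified agent's
payoff, and they argue the example on its own. Here behavior is analyzed once.
Monotonicity holds because $\max\{m-x^2,0\}$ is decreasing in $x$. The jump and the
example are the same inequality, which needs no approximation or continuity argument
and also gives the size of the jump.

\subsection{Related Literature}

The model and the conclusions of Propositions 1--4 and Example 1 belong to HSX, whose
proofs are the only ones we know. Our derivation of Proposition 1 is theirs, and is
included for completeness. The intuition for the jump is also theirs: an agent who
feels indifferent about delegating is in fact strictly harmed by it. Our contribution
is the common reduction and the resulting proof.

The method comes from behavioral public finance. \citet{MSC} study binary choices
that follow a mistaken rule and are evaluated by true payoffs. In \citet{CLK},
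consumers respond to only a fraction of a tax, and our $k^2$ plays the role of that
fraction. In a different model of delegation to AI, \citet{HXV} write the effect of
access to AI as a delegation indicator times the gain from delegating, as we do, and
also find discontinuities.

More broadly, \citet{QW} show that overestimating AI capability can make a human--AI
system worse than a human alone, and \citet{FL} study delegation to an AI of unknown
alignment. No result from these papers is used in our proofs.

\section{Theoretical Framework}

This section recalls the model of HSX, states one theorem, and specializes it to each
bias. Proofs that are not given in the text appear in Appendix~\ref{app:proofs}.

\subsection{A Model of Delegation under Projection}

An agent knows their type $\theta\in\mathbb R$ but not the decision problem
$\omega\sim\mathcal N(0,\sigma^2)$, where $\sigma>0$. Action $a$ causes the loss
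$(a-\omega-\theta)^2$. The agent also knows an attention cost $c$, which has a
strictly positive density on $(0,\infty)$. The variables $\theta$, $\omega$, and $c$
are independent. All results are for a given type, so the distribution of $\theta$
will not matter.

The agent has three mutually exclusive options. They can act on the prior alone (the
\emph{default}). They can \emph{pay attention}, which costs $c$ and reveals a signal
$s\sim\mathcal N(\omega,\sigma_s^2)$ before they act. Or they can \emph{delegate} for
free, in which case GenAI takes the action $\omega+b(\omega)$. The bias function $b$
is arbitrary, with $B:=\E[b(\omega)^2]<\infty$.

The agent believes that GenAI will take the action $\omega+rb(\omega)+\rho\theta$,
where $r,\rho\in[0,1]$. Anthropomorphic projection is $r<1$, self-projection is
$\rho>0$, and the \emph{correctly specified} agent has $(r,\rho)=(1,0)$. The agent
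minimizes perceived expected loss, including any attention cost, and delegates when
indifferent.\footnote{Proposition 2 of HSX needs this tie-breaking rule at
$r=\bar r$.} The \emph{welfare} of a type is minus its true expected loss, averaged
over $\omega$, $s$, and $c$.

\subsection{When Is a Decision Delegated?}

Under squared loss, the best action is $\theta$ plus the conditional mean of
$\omega$, and the expected loss is the conditional variance. That variance is
$\sigma^2$ without the signal and $v:=\sigma^2\sigma_s^2/(\sigma^2+\sigma_s^2)$ with
it.\footnote{Put $\lambda=\sigma^2/(\sigma^2+\sigma_s^2)$. Then $\omega-\lambda s$
has variance $v$ and is uncorrelated with $s$, hence independent of $s$ by joint
normality.} So the loss from deciding alone is
\[
m:=\min\{\sigma^2,\;c+v\}.
\]
It does not depend on $\theta$, $b$, $r$, or $\rho$. For delegation,
\begin{equation}\label{eq:losses}
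\text{true loss}=\E\bigl[(b(\omega)-\theta)^2\bigr],\qquad
\text{perceived loss}=\E\bigl[(rb(\omega)-(1-\rho)\theta)^2\bigr].
\end{equation}
The agent delegates exactly when the perceived loss is at most $m$, and strictly
prefers to do so when it is below $m$. Expanding the square gives the first result.

\begin{proposition}
If $\E[b(\omega)]=0$, delegation is strictly preferred if and only if
\[
r^2B+(1-\rho)^2\theta^2<\min\{\sigma^2,\;c+v\}.
\]
\end{proposition}

\subsection{One Parameter for Both Biases}

HSX isolate anthropomorphic projection by setting $\theta=0$, and self-projection by
setting $b\equiv0$. In both settings, the losses in \eqref{eq:losses} are $x^2$ and
$(kx)^2$, with
\begin{equation}\label{eq:dictionary}
(k,x)=(r,\sqrt B)\ \text{ if }\theta=0,\qquad
(k,x)=(1-\rho,|\theta|)\ \text{ if }b\equiv0.
\end{equation}
The correctly specified agent has $k=1$.

Without GenAI, welfare would be $-\E[m]$. Write welfare with GenAI as
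$-\E[m]+G_k(x)$, so that $G_k(x)$ is the true gain from access. Let
$\pi:=\P(m=\sigma^2)=\P(c+v\ge\sigma^2)$, which is strictly positive.

\begin{theorem*}
Suppose delegation has true loss $x^2$ and perceived loss $(kx)^2$, where $x\ge0$ and
$0\le k\le1$.
\begin{enumerate}
\item[(a)] If $kx>\sigma$, the agent never delegates and acts like a correctly
specified agent. If $kx\le\sigma$, the agent delegates when $c+v\ge(kx)^2$ and pays
attention otherwise.
\item[(b)] $G_1(x)$ is weakly decreasing in $x$.
\item[(c)] Let $0<k<1$. Then $G_k(x)=0$ for $x>\sigma/k$, while
\[
G_k(x)\le-\pi\,(x^2-\sigma^2)<0\qquad\text{for }\sigma<x\le\sigma/k.
\]
The weak inequality is an equality at $x=\sigma/k$.
\end{enumerate}
\end{theorem*}

The idea of (c) is that a GenAI with $x>\sigma$ is worse than the default, so using
it can only hurt. The agent keeps using it until $x$ passes $\sigma/k$, and then the
harm disappears all at once.

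From now on we take $\sigma_s=0$, as HSX do in the remaining results, so $v=0$.

\subsection{Consequences of Anthropomorphic Projection}

Suppose $\theta=0$. Say that the agent \emph{over-delegates} at cost $c$ if they
delegate and a correctly specified agent would not.

\begin{proposition}\label{prop:anthro}
Let $B>0$ and $\bar r:=\min\{1,\sigma/\sqrt B\}$. An agent with $r>\bar r$ never
delegates and acts like a correctly specified agent. An agent with $r\le\bar r$
delegates if $c\ge r^2B$ and pays attention if $c<r^2B$. On $[0,\bar r]$, the
probability of over-delegation falls strictly as $r$ rises. Finally, $0<\bar r<1$ if
$B>\sigma^2$, and $\bar r=1$ if $B\le\sigma^2$.
\end{proposition}

If $B=0$, every agent always delegates and none over-delegates, so strict
monotonicity requires $B>0$. Part (c) of the theorem shows at once that better
alignment can do harm.

\begin{example}
Let $0<r<1$, and compare two GenAI models with constant biases satisfying
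$\sigma<b_L<\sigma/r<b_H$. By (a), a correctly specified agent uses neither, and so
has the same welfare under both. By (c), $G_r(b_L)<0=G_r(b_H)$. The biased agent is
therefore strictly worse off with the model that is better aligned on every problem.
\end{example}

\subsection{Consequences of Self-Projection}

Suppose $b\equiv0$. For $\rho<1$, put $\theta^*:=\sigma/(1-\rho)$.

\begin{proposition}\label{prop:self}
Let $\rho\in[0,1)$. If $|\theta|>\theta^*$, the agent never delegates and acts like a
correctly specified agent. If $\sigma<|\theta|\le\theta^*$, the agent delegates with
positive probability, whereas a correctly specified agent never does. If
$|\theta|\le\sigma$, both delegate with positive probability, and the biased agent
does so on a larger set of costs. The extra costs have positive probability whenever
$\rho>0$ and $\theta\ne0$.
\end{proposition}

The last qualification is necessary: if $\rho=0$ or $\theta=0$, the two agents hold
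the same beliefs. We turn to the comparison of welfare across types.

\begin{proposition}\label{prop:welfare}
A correctly specified agent's welfare is weakly decreasing in $|\theta|$. For
$\rho\in(0,1)$, welfare is not monotone in $|\theta|$, and it jumps up by
$\pi\bigl((\theta^*)^2-\sigma^2\bigr)>0$ as $|\theta|$ passes $\theta^*$. Every type
with $|\theta|>\theta^*$ is strictly better off than every type with
$\sigma<|\theta|\le\theta^*$, and strictly worse off than type $0$.
\end{proposition}

\section{Concluding Discussion}

Taken one at a time, the two projection biases are the same decision problem. The
harm from better alignment and the advantage of unusual preferences both come from
the interval $\sigma<x\le\sigma/k$, where the agent uses a tool that is worse than
the default. The theorem also allows noisy signals. It covers arbitrary $b$ and
$\theta$ when $r+\rho=1$, since then \eqref{eq:losses} has the required form with
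$k=r$.

HSX describe Proposition~\ref{prop:welfare} as non-monotonicity ``around''
$\theta^*$. Their discussion and proof identify this with the upward jump, which is
what we have established. One cannot ask that welfare both rise and fall in every
neighborhood of $\theta^*$. To see this, take $\sigma=1$, $\rho=1/2$, and $c$
exponential with rate $2$, so that $\theta^*=2$. For $z=\theta^2/4\le1$, formula
\eqref{eq:gain} below gives the gain $\int_z^1e^{-2u}\,du-3ze^{-2z}$, whose
derivative is $(6z-4)e^{-2z}$. Welfare is thus weakly increasing on the whole range
$|\theta|>\sqrt{8/3}$, which contains $\theta^*$.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of the Theorem}

\begin{proof}
The agent delegates exactly when $(kx)^2\le m=\min\{\sigma^2,c+v\}$. If $kx>\sigma$,
this never happens. Since $x\ge kx$, it never happens to the correctly specified
agent either, and the two have the same remaining options. If $kx\le\sigma$, it
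happens exactly when $c+v\ge(kx)^2$. Otherwise $c+v<\sigma^2$, so attention beats the
default. This is (a).

Delegating replaces the loss $m$ by $x^2$, so
\begin{equation}\label{eq:gain}
G_k(x)=\E\bigl[(m-x^2)\,\mathbf 1\{m\ge(kx)^2\}\bigr].
\end{equation}
For $k=1$ the integrand is $\max\{m-x^2,0\}$, which gives (b). For (c), recall that
$m\le\sigma^2$. If $x>\sigma/k$, the indicator is zero. If $\sigma<x\le\sigma/k$, the
integrand equals $\sigma^2-x^2$ on the event $\{m=\sigma^2\}$, which has probability
$\pi$. Off that event it is at most zero, and it is exactly zero when $x=\sigma/k$.
\end{proof}

The remaining proofs substitute \eqref{eq:dictionary} and $v=0$ into the theorem.

\subsection{Proof of Proposition~\ref{prop:anthro}}

\begin{proof}
For $r\in[0,1]$, the condition $r\le\bar r$ is $kx\le\sigma$, so (a) gives the stated
behavior. The biased agent delegates whenever the correctly specified agent does.
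Hence on $[0,\bar r]$ the probability of over-delegation is
$\P(c\ge r^2B)-\P(m\ge B)$, which is strictly decreasing in $r$ because $B>0$ and $c$
has a positive density. The last claim is read from the definition of $\bar r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:self}}

\begin{proof}
By (a), the biased agent delegates on $\{c\ge(1-\rho)^2\theta^2\}$ if
$|\theta|\le\theta^*$, and otherwise never delegates and acts like a correctly
specified agent. The latter delegates on $\{c\ge\theta^2\}$ if $|\theta|\le\sigma$,
and otherwise never. Both half-lines have positive probability. The first contains
the second, and their difference $[(1-\rho)^2\theta^2,\theta^2)$ has positive
probability if $\rho>0$ and $\theta\ne0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:welfare}}

\begin{proof}
Welfare is $G_{1-\rho}(|\theta|)$ plus a constant that does not depend on $\theta$.
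So (b) is the first claim. For $\rho\in(0,1)$, the gain at $\theta=0$ is $\E[m]>0$ by
\eqref{eq:gain}. By (c), the gain is negative for $\sigma<|\theta|\le\theta^*$,
equals $-\pi\bigl((\theta^*)^2-\sigma^2\bigr)$ at $\theta^*$, and is zero beyond
$\theta^*$.
\end{proof}

\end{document}
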